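\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\O{\mathcal O}
\def\X{\mathcal X}
\def\d{\partial}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eik{\phi_{\rm eik}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\DIV}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hyp}{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the WKB approximation]{A short proof of the WKB
approximation for the Gross--Pitaevskii equation in Zhidkov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Alazard and Carles on the
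semi-classical Gross--Pitaevskii equation with non-decaying data and a
potential of quadratic growth. After a lens transform, Grenier's system has
coefficients depending on time only. One linear inequality, derived from the
Leibniz rule, then yields the solution, its uniform bounds, and its derivative
with respect to the Planck constant. The WKB approximation is read off from
this derivative. We also amend the time continuity and uniqueness clauses of
the original statement.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the behavior as $\eps\to0$ of the solution to
\begin{equation}\label{eq:gp}
 i\eps\d_tu^\eps+\frac{\eps^2}{2}\Delta u^\eps
 =Vu^\eps+\big(|u^\eps|^2-1\big)u^\eps\quad;\quad
 u^\eps_{\mid t=0}=a_0^\eps e^{i\phi_0/\eps},
\end{equation}
where $x\in\R^n$, $n\ge1$. The density of a condensate or of a superfluid need
not vanish at infinity, so the amplitude is taken in the spaces of
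P.~E.~Zhidkov \cite{Zhidkov} (see C.~Gallo \cite{Gallo} for $n\ge2$):
\[
 X^s=\{f\in L^\infty(\R^n)\ ;\ \nabla f\in H^{s-1}(\R^n)\},\qquad
 X^\infty=\bigcap_{s>n/2}X^s .
\]
For Sobolev data and $V=0$, E.~Grenier \cite{Grenier} justified the WKB
approximation. He observed that $u^\eps=a^\eps e^{i\Phi^\eps/\eps}$ solves
\eqref{eq:gp} as soon as the complex amplitude $a^\eps$ and the real phase
$\Phi^\eps$ satisfy
\begin{equation}\label{eq:grenier}
\left\{
\begin{aligned}
 &\d_t\Phi^\eps+\tfrac12|\nabla\Phi^\eps|^2+V+|a^\eps|^2-1=0
 &&;\quad\Phi^\eps_{\mid t=0}=\phi_0,\\
 &\d_ta^\eps+\nabla\Phi^\eps\cdot\nabla a^\eps+\tfrac12a^\eps\Delta\Phi^\eps
 =\tfrac{i\eps}{2}\Delta a^\eps
 &&;\quad a^\eps_{\mid t=0}=a_0^\eps .
\end{aligned}\right.
\end{equation}
R.~Carles \cite{CaBKW} included sub-quadratic potentials, and T.~Alazard and
R.~Carles treated Zhidkov data in \cite[Theorem~1.3]{AC}. We prove the latter
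result using only the Leibniz rule, Sobolev embeddings, Gronwall's lemma and
the Cauchy--Lipschitz theorem.

\subsection{The result}

\begin{hyp}
As in \cite{AC}, $V$ and $\phi_0$ are smooth and real-valued, and:
\begin{itemize}
\item $V(t,x)=M(t)x\cdot x+V_{\rm lin}(t,x)$, with $M$ smooth and symmetric,
and $\nabla V_{\rm lin}\in C^\infty(\R;X^s)$ for every $s>n/2$.
\item $\phi_0(x)=Q_0x\cdot x+\phi_{\rm lin}(x)$, with $Q_0$ symmetric and
$\nabla\phi_{\rm lin}\in X^\infty$.
\end{itemize}
\end{hyp}

Fix $T>0$ such that the matrix equations
\[
 \dot Q+2Q^2+M=0,\quad Q(0)=Q_0\quad;\quad \dot R=2QR,\quad R(0)=I,
\]
have a solution on $[0,T]$. Then $Q$ is symmetric and $R$ is invertible. The
function $\eik=Q(t)x\cdot x$ solves
$\d_t\eik+\frac12|\nabla\eik|^2+Mx\cdot x=0$, and $x=R(t)y$ is the flow of
$\nabla\eik$.

\begin{theorem}\label{theo:main}
Let $a_0,a_1\in X^\infty$. Let $(a_0^\eps)_{0<\eps\le1}$ be a family in
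$X^\infty$, bounded in $X^{n+4}$, such that
\begin{equation}\label{eq:data}
 \|a_0^\eps-a_0-\eps a_1\|_{X^s}=o(\eps),\quad\forall s>n/2 .
\end{equation}
There are $T_*\in\,]0,T]$ and smooth functions $a,a^{(1)}$ (complex) and
$\phi,\phi^{(1)}$ (real) on $S=[0,T_*]\times\R^n$, all independent of $\eps$,
such that the following holds with $\Phi=\eik+\phi$.

\smallbreak
\noindent{\rm(i)} For every $\eps\in\,]0,1]$, \eqref{eq:gp} has a solution
$u^\eps\in C^\infty\cap L^\infty(S)$, and
\begin{gather}
 \lim_{\eps\to0}\big\|u^\eps-ae^{i\phi^{(1)}}e^{i\Phi/\eps}\big\|_{L^\infty(S)}
 =0,\label{eq:wkb}\\
 \limsup_{\eps\to0}\big\|u^\eps(t)-a(t)e^{i\Phi(t)/\eps}\big\|_{L^\infty(\R^n)}
 \le Ct,\quad 0\le t\le T_*.\label{eq:wkbsmall}
\end{gather}

\noindent{\rm(ii)} The pair $(\Phi,a)$ solves \eqref{eq:grenier} with $\eps=0$
and data $(\phi_0,a_0)$. The pair $(\phi^{(1)},a^{(1)})$ has data $(0,a_1)$,
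and solves
\begin{equation}\label{eq:linear}
\left\{
\begin{aligned}
 &\d_t\phi^{(1)}+\nabla\Phi\cdot\nabla\phi^{(1)}
 +2\RE\big(\overline aa^{(1)}\big)=0,\\
 &\d_ta^{(1)}+\nabla\Phi\cdot\nabla a^{(1)}+\nabla\phi^{(1)}\cdot\nabla a
 +\tfrac12a^{(1)}\Delta\Phi+\tfrac12a\Delta\phi^{(1)}=\tfrac i2\Delta a .
\end{aligned}\right.
\end{equation}

\noindent{\rm(iii)} For all $s>n/2$, the functions $a$, $\nabla\phi$,
$\phi^{(1)}$, $\nabla\phi^{(1)}$ are bounded in $X^s$ on $[0,T_*]$, and their
gradients are in $C([0,T_*];H^{s-1})$. They belong to $C([0,T_*];X^s)$ in the
variables $(t,y)$, and also in the variables $(t,x)$ if $n\ge3$ or $\eik=0$.

\smallbreak
\noindent{\rm(iv)} The function $u^\eps$ is the unique solution
$u\in C^\infty\cap L^\infty(S)$ to \eqref{eq:gp} such that
\begin{equation}\label{eq:class}
 ue^{-i\Phi/\eps}=f+g\quad\text{with}\quad f,\nabla g\in L^2(S).
\end{equation}
In particular, no other smooth bounded solution satisfies $u-u^\eps\in L^2(S)$.
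\end{theorem}

\begin{remark}
For small $\eps$, the bound in $X^{n+4}$ follows from \eqref{eq:data}. To cover
all of $]0,1]$, a bound in every $X^s$ is assumed in
\cite[Proposition~2.2]{AC}. Our hypotheses are therefore no stronger than
those used there.
\end{remark}

\begin{remark}
The conclusions depart from the wording of \cite[Theorem~1.3]{AC} in two places.
\begin{itemize}
\item Continuity in $X^s$ is asserted there in the variables $(t,x)$, in all
cases. This is false in general when $n\le2$ and $\eik\ne0$; see
\S\ref{sec:cont}.
\item Uniqueness is asserted there in $C^\infty\cap L^\infty(S)$, with no
further condition. The proof in \cite[\S2.2]{AC} applies Gronwall's lemma to
the $L^\infty_tL^2_x$ norm of the difference of two solutions, so it requires
this norm to be finite. Point (iv) covers that case, and also all competitors
with a Zhidkov amplitude. Uniqueness under boundedness alone is proved neither
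there nor here. Even for $n=1$ and $V=0$, the recent result
\cite[Lemma~38]{KWXZ} assumes a bounded derivative.
\end{itemize}
\end{remark}

\subsection{Comparison with earlier proofs}

We keep Grenier's system and the cancellation on which his energy estimate
rests. The remaining steps of \cite{AC} are simplified in three ways.
\begin{itemize}
\item We remove the unbounded field $\nabla\eik\cdot\nabla$ before estimating
anything. The pseudo-differential commutator with this field disappears, and so
do the integrations along its characteristics.
\item The resulting system is exactly quadratic, and we differentiate it an
integer number $k\ge n+4$ of times. The Leibniz rule then replaces both the
commutator estimates of \cite{Lannes} and the continuation principle based on
Moser's calculus.
\item We obtain the corrector as the limit of a difference quotient in $\eps$.
No Cauchy theory for \eqref{eq:linear} is needed, and \eqref{eq:wkbsmall}
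becomes a consequence of \eqref{eq:wkb}.
\end{itemize}
Points (i) and (ii) thus rest on a single estimate, Lemma~\ref{lem:key}. This
includes the construction of the solution, for which no theorem on hyperbolic
systems is quoted.

The individual devices are classical. The change of unknown is a lens
transform; see \cite{CaLens}, and \cite{Chen} for an anisotropic version. It is
applied to the limiting transport equation in \cite[\S3]{CaBKW}, and it serves
in \cite[\S5]{AC} to describe at infinity a solution which is already
constructed. The regularization is that of Friedrichs (see
\cite[\S16.1]{Taylor}). Difference quotients are used as in the differentiation
of an ordinary differential equation with respect to a parameter.

Two other approaches allow non-zero conditions at infinity. The modulated energy
method of F.~Lin and P.~Zhang \cite{LinZhang} gives the limit of the density and
of the momentum, but not \eqref{eq:wkb}. D.~Chiron and F.~Rousset \cite{CR}
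prove the stability of WKB expansions directly on the Schr\"odinger equation,
after constructing an accurate approximate solution. See \cite{CDS} for a
survey. We know of no proof of the above result other than that of \cite{AC}.

\subsection{Structure of the paper}

The solution is built in \S\ref{sec:construction}. Points (i) and (ii) are
established in \S\ref{sec:semi}, and points (iii) and (iv) in
\S\ref{sec:last}.

\section{Construction of the solution}\label{sec:construction}

\subsection{Phase-amplitude representation in moving coordinates}

Put $\kappa(t)=1/\det R(t)>0$ and $G(t)=({}^tR\,R)^{-1}$, a positive definite
matrix. Write
\begin{equation}\label{eq:lens}
 a^\eps(t,x)=\sqrt{\kappa(t)}\,b^\eps(t,y),\qquad
 \Phi^\eps(t,x)=\eik(t,x)+\varphi^\eps(t,y),\qquad x=R(t)y .
\end{equation}
The operator $\d_t+\nabla\eik\cdot\nabla_x$ becomes $\d_t$. Moreover
$\nabla_x={}^tR^{-1}\nabla_y$ and $\dot\kappa=-\kappa\Delta\eik$. Hence
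\eqref{eq:grenier} is equivalent to
\begin{equation}\label{eq:moving}
\left\{
\begin{aligned}
 &\d_t\varphi+\tfrac12G\nabla\varphi\cdot\nabla\varphi+\kappa|b|^2
 +\widetilde V=0,\\
 &\d_tb+G\nabla\varphi\cdot\nabla b+\tfrac12b\DIV(G\nabla\varphi)
 =\tfrac{i\eps}2\DIV(G\nabla b),
\end{aligned}\right.
\end{equation}
with data $(\phi_{\rm lin},a_0^\eps)$, where
$\widetilde V(t,y)=V_{\rm lin}(t,R(t)y)-1$.

For $U=(b,p)$ and $W=(c,q)$ with values in $\C\times\R^n$, define
\begin{align*}
 H(U,W)&=\tfrac12Gp\cdot q+\kappa\RE(\overline bc),\qquad
 LW=\big(\tfrac i2\DIV(G\nabla c),\,0\big),\\
 N(U)&=\big(Gp\cdot\nabla b+\tfrac12b\DIV(Gp),\ \nabla H(U,U)\big),\\
 B(U,W)&=\big(Gp\cdot\nabla c+\tfrac12b\DIV(Gq),\
 (Gp\cdot\nabla)q+2\kappa\RE(\overline b\nabla c)\big).
\end{align*}
The maps $H$ and $B$ are $\R$-bilinear, and $N(U)=B(U,U)$ whenever $p$ is a
gradient. With $\Sigma=(0,-\nabla\widetilde V)$ and the convention $a_0^0=a_0$,
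we shall solve, for $0\le\eps\le1$,
\begin{equation}\label{eq:U}
 \d_tU^\eps+N(U^\eps)=\eps LU^\eps+\Sigma\quad;\quad
 U^\eps_{\mid t=0}=(a_0^\eps,\nabla\phi_{\rm lin}).
\end{equation}
Given a smooth solution $U^\eps=(b^\eps,p^\eps)$, set
\begin{equation}\label{eq:phase}
 \varphi^\eps(t)=\phi_{\rm lin}
 -\int_0^t\big(H(U^\eps,U^\eps)+\widetilde V\big)\,dt'.
\end{equation}
The second component of \eqref{eq:U}, integrated in time, reads
$p^\eps=\nabla\varphi^\eps$. So $(\varphi^\eps,b^\eps)$ solves
\eqref{eq:moving}.

\subsection{The linear estimate}

We equip $X^j$, for an integer $j>n/2$, with the complete norm
\[
 \|f\|_j=\|f\|_{L^\infty}+\sum_{1\le|\alpha|\le j}\|\d^\alpha f\|_{L^2}.
\]
From now on $k$ is an integer, $k\ge m:=n+4$. For $\tau\le T$, let $\X_\tau$ be
the space of smooth functions on $[0,\tau]\times\R^n$ such that
$\|f\|_{k,\tau}:=\sup_{t\le\tau}\|f(t)\|_k$ is finite for every $k$. By
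assumption, $\Sigma\in\X_T$. In this section, the constants implied by
$\lesssim$ depend only on $k$, $n$, $V$, $Q_0$ and $T$.

Let $\beta,\gamma\ne0$ be multi-indices with $|\beta|+|\gamma|\le k+1$. The
shorter one has length at most $(k+1)/2<k-1-n/2$. Estimating the corresponding
factor in $L^\infty$ by Sobolev embedding, we get
\begin{equation}\label{eq:product}
 \|\d^\beta f\,\d^\gamma g\|_{L^2}\lesssim
 \|f\|_{k-1}\|g\|_k+\|f\|_k\|g\|_{k-1}.
\end{equation}
In particular $X^k$ is an algebra, and
\begin{equation}\label{eq:crude}
 \|B(U,W)\|_k\lesssim\|U\|_k\|W\|_{k+1},\qquad\|LW\|_k\lesssim\|W\|_{k+2}.
\end{equation}

Fix a smooth even function $\rho\ge0$ of integral one, supported in the unit
ball. For $0<h\le1$, let $J_h$ be the convolution with
$\rho_h=h^{-n}\rho(\cdot/h)$, and let $J_0$ be the identity. The operator $J_h$
is symmetric on $L^2$, and
\[
 \|J_hf\|_j\le\|f\|_j,\qquad\|J_hf-f\|_k\lesssim h\|f\|_{k+1}.
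\]

\begin{lemma}\label{lem:key}
Let $\eps,h\in[0,1]$ and $J=J_h$. If $U,W,F\in\X_\tau$ satisfy
\[
 \d_tW+JB(U,JW)=\eps JLJW+F,
\]
then $\|W(t)\|_k\lesssim\|W(0)\|_k+\int_0^t\Lambda\,dt'$ on $[0,\tau]$, where
\[
 \Lambda=(1+\|U\|_{k-1})\|W\|_k+\|U\|_k\|W\|_{k-1}+\|F\|_k .
\]
\end{lemma}

\begin{proof}
The equation gives $\d_tW\in\X_\tau$ and $|\d_tW|\lesssim\Lambda$. This settles
the $L^\infty$ part of the norm.

For the derivatives, use the scalar product
$\langle(b,p),(c,q)\rangle=4\kappa\RE(\overline bc)+Gp\cdot q$. It is smooth in
$t$, and equivalent to the Euclidean one uniformly on $[0,T]$. For $U=(b,p)$
and $Z=(c,q)\in H^2$, we have Grenier's cancellation
\[
 \langle B(U,Z),Z\rangle=\tfrac12Gp\cdot\nabla\langle Z,Z\rangle
 +2\kappa\RE\big(\overline b\DIV(c\,Gq)\big).
\]
Integrating by parts, we find
\begin{equation}\label{eq:ibp}
 \Big|\int\langle B(U,Z),Z\rangle\Big|\lesssim
 \|\nabla U\|_{L^\infty}\|Z\|_{L^2}^2,\qquad\int\langle LZ,Z\rangle=0 .
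\end{equation}
For $1\le|\alpha|\le k$, put $Z_\alpha=\d^\alpha JW$. By the Leibniz rule,
$\d^\alpha B(U,JW)-B(U,Z_\alpha)$ is a sum of products of the type
\eqref{eq:product}, so it is $\O(\Lambda)$ in $L^2$. Let
$E=\sum_{1\le|\alpha|\le k}\int\langle\d^\alpha W,\d^\alpha W\rangle$. The
symmetry of $J$ and \eqref{eq:ibp} yield
\[
 \frac{dE}{dt}=2\sum_\alpha\int
 \langle\eps LZ_\alpha-B(U,Z_\alpha),Z_\alpha\rangle
 +\O\big(\Lambda\sqrt E\big)\lesssim\Lambda\sqrt E .
\]
Here the remainder includes the terms coming from $F$, $\dot\kappa$ and
$\dot G$. It remains to integrate in time.
\end{proof}

\begin{corollary}\label{cor:stab}
Let $\eps\in[0,1]$. If $U,\widetilde U,W,F\in\X_\tau$ satisfy
\[
 \d_tW+B(U,W)+B(W,\widetilde U)=\eps LW+F,
\]
then $\|W\|_{k,\tau}\le C\big(\|W(0)\|_k+\|F\|_{k,\tau}\big)$. The constant is
independent of $\eps$, and depends on $U$ and $\widetilde U$ only through bounds
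for $\|U\|_{k,\tau}$ and $\|\widetilde U\|_{k+1,\tau}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:key} with $h=0$ and source $F-B(W,\widetilde U)$, then
\eqref{eq:crude} and Gronwall's lemma.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
There is $T_*\in\,]0,T]$ such that for all $\eps\in[0,1]$, \eqref{eq:U} has a
solution $U^\eps\in\X_{T_*}$. For every $k$, $U^\eps\in C([0,T_*];X^k)$, and
$\|U^\eps\|_{k,T_*}$ is bounded in terms of $\|a_0^\eps\|_k$, uniformly in
$\eps$.
\end{proposition}

\begin{proof}
For $0<h\le1$ and $J=J_h$, consider
\[
 \d_tU_h+JN(JU_h)=\eps JLJU_h+\Sigma,
\]
with the data of \eqref{eq:U}. The operator $J$ is bounded from $X^m$ to every
$X^k$, and $\int_0^t\Sigma$ is continuous in every $X^k$. The Cauchy--Lipschitz
theorem, applied to the integral form of the equation, gives a solution as long
as $t\le T$ and $\|U_h\|_m$ stays bounded. By the equation, this solution is
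continuous in every $X^k$, hence smooth in $(t,y)$.

The second component of $U_h$ is a gradient, since its initial value and its
time derivative are. So $N(JU_h)=B(JU_h,JU_h)$, and Lemma~\ref{lem:key} with
$U=JU_h$ and $W=U_h$ gives
\[
 \|U_h(t)\|_k\lesssim\|U_h(0)\|_k
 +\int_0^t(1+\|U_h\|_{k-1})(1+\|U_h\|_k)\,dt'.
\]
For $k=m$, this bounds $\|U_h\|_m$ on an interval $[0,T_*]$ independent of $h$
and $\eps$. For $k>m$ the inequality is linear in $\|U_h\|_k$. Induction and
Gronwall's lemma thus give the announced bounds on the same interval, uniformly
in $h$.

These bounds and \eqref{eq:crude} imply
\[
 \d_tU_h+B(U_h,U_h)=\eps LU_h+\Sigma+\O(h)
\]
in every norm $\|\cdot\|_{k,T_*}$. Therefore $W=U_h-U_{h'}$ vanishes at $t=0$
and solves
\[
 \d_tW+B(U_h,W)+B(W,U_{h'})=\eps LW+\O(h+h').
\]
By Corollary~\ref{cor:stab}, $U_h$ converges in every $C([0,T_*];X^k)$ as
$h\to0$. The limit solves \eqref{eq:U}, and is therefore smooth in $(t,y)$.
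\end{proof}

Through \eqref{eq:phase} and \eqref{eq:lens}, we obtain a smooth solution
$(\Phi^\eps,a^\eps)$ to \eqref{eq:grenier}, with $a^\eps$ bounded. For $\eps>0$,
$u^\eps=a^\eps e^{i\Phi^\eps/\eps}\in C^\infty\cap L^\infty(S)$ solves
\eqref{eq:gp}. For $\eps=0$, we define $a=a^0$ and $\phi=\Phi^0-\eik$, so that
$\Phi=\Phi^0$.

\section{Semi-classical analysis}\label{sec:semi}

In this section, all estimates are understood as $\eps\to0$, for fixed $k$. By
\eqref{eq:data},
\[
 \eta_k(\eps):=\eps+\eps^{-1}\|a_0^\eps-a_0-\eps a_1\|_k\longrightarrow0 .
\]

\begin{proposition}\label{prop:diff}
The quotient $W^\eps=(U^\eps-U^0)/\eps$ converges in every $C([0,T_*];X^k)$ to a
function $W\in\X_{T_*}$, and $\|W^\eps-W\|_{k,T_*}=\O(\eta_k(\eps))$.
\end{proposition}

\begin{proof}
Subtracting the equations for $U^\eps$ and $U^0$, we find
\[
 \d_tW^\eps+B(U^\eps,W^\eps)+B(W^\eps,U^0)=LU^\eps\quad;\quad
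 W^\eps_{\mid t=0}=\Big(\frac{a_0^\eps-a_0}{\eps},0\Big).
\]
We regard $LU^\eps$ as a source, and apply Corollary~\ref{cor:stab} without the
term in $L$. This gives $W^\eps=\O(1)$ in every norm $\|\cdot\|_{k,T_*}$.
Substituting $U^\eps=U^0+\eps W^\eps$, we infer that in all these norms
\[
 \d_tW^\eps+B(U^0,W^\eps)+B(W^\eps,U^0)=LU^0+\O(\eps).
\]
The operator on the left does not depend on $\eps$, so the same corollary yields
\[
 \|W^\eps-W^{\eps'}\|_{k,T_*}=\O\big(\eta_k(\eps)+\eta_k(\eps')\big).
\]
Thus $W^\eps$ converges at the stated rate. The limit solves the previous
equation without remainder, so it is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}, (i) and (ii)]
Since $H$ is symmetric, \eqref{eq:phase} and Proposition~\ref{prop:diff} give,
in $C([0,T_*];X^k)$,
\begin{equation}\label{eq:quotient}
 \frac{\varphi^\eps-\varphi^0}{\eps}=-\int_0^tH(U^\eps+U^0,W^\eps)\,dt'
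 =-2\int_0^tH(U^0,W)\,dt'+\O(\eta_k(\eps)).
\end{equation}
Return to the variable $x$. The quotients $(\Phi^\eps-\Phi)/\eps$ and
$(a^\eps-a)/\eps$ converge uniformly on $S$, with all their space derivatives,
to smooth functions which we call $\phi^{(1)}$ and $a^{(1)}$. Passing to the
limit in the difference quotient of \eqref{eq:grenier} yields
\eqref{eq:linear}. Finally,
\[
 \big|u^\eps-ae^{i\phi^{(1)}}e^{i\Phi/\eps}\big|\le
 |a^\eps-a|+|a|\,\Big|\frac{\Phi^\eps-\Phi}{\eps}-\phi^{(1)}\Big|
 =\O(\eta_m(\eps)),
\]
uniformly on $S$. This is \eqref{eq:wkb}. It implies \eqref{eq:wkbsmall},
because $|\phi^{(1)}|\le Ct$ by \eqref{eq:quotient}.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:stab}, for a given $V$, $U^0$ is determined by
$(\phi_0,a_0)$, and $W$ by $(\phi_0,a_0,a_1)$. If the remainder in
\eqref{eq:data} is $\O(\eps^2)$, the error in \eqref{eq:wkb} is $\O(\eps)$, as
in \cite[Remark~1.5]{AC}.
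\end{remark}

\section{On time continuity and uniqueness}\label{sec:last}

\subsection{Continuity in time}\label{sec:cont}

We prove (iii). By Proposition~\ref{prop:exist} and \eqref{eq:quotient}, each of
the four functions has the form $f(t,x)=g(t,R(t)^{-1}x)$, with
$g\in C([0,T_*];X^k)$ for all $k$. Composition with $R(t)^{-1}$ is uniformly
bounded on $X^k$, and strongly continuous in $t$ on $H^{k-1}$. So $f$ is bounded
in $X^k$, and $\nabla f\in C([0,T_*];H^{k-1})$.

Only the continuity of $f$ in $L^\infty$ remains. If $\eik=0$, then $f=g$. If
$n\ge3$, Sobolev's inequality shows that $g(t_0)$ differs from a constant by an
element of $L^{2n/(n-2)}$. Being Lipschitz, $g(t_0)$ has a limit at infinity.
Hence $t\mapsto g(t_0,R(t)^{-1}\cdot)$ is continuous in $L^\infty$, and so is
$f$ at $t_0$. This proves (iii).

\smallbreak
\noindent\emph{Example.} The restriction on $n$ cannot be dropped. Let $n\le2$,
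$V=0$ and $\phi_0=|x|^2/2$, so that $R(t)=(1+t)I$. Take
$\chi\in C_0^\infty(\R)$ with $\chi(0)=1$, and write
$\langle x\rangle=(1+|x|^2)^{1/2}$. The gradient of
$\chi(\delta\ln\langle x\rangle)$ is $\O(\sqrt\delta)$ in every $H^j$ as
$\delta\to0$. Choose functions $\chi_j$ of this form with
$\|\nabla\chi_j\|_{H^j}\le2^{-j}$, and set
\[
 a_0^\eps=a_0=\sum_{j\ge1}\chi_j(\cdot-x_j)\in X^\infty .
\]
Here $|x_j|\to\infty$ so fast that the supports are disjoint and
$a_0(x_j/(1+1/j))=0$. Since $\d_tb^0$ is bounded,
$a(t,x)=a_0(x/(1+t))+\O(t)$ uniformly in $x$. Thus $a(1/j,x_j)\to0$, while
$a(0,x_j)=1$. Consequently $|a|=\lim|u^\eps|$ is not continuous in $L^\infty$ at
$t=0$.

\subsection{Uniqueness}

We prove (iv) by an $L^2$ estimate. To justify it, we combine Friedrichs'
commutator with a slowly varying weight; such a weight also appears in
\cite[Lemma~38]{KWXZ}. Here $\eps>0$ is fixed, and constants may depend on
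everything but $h$.

By \eqref{eq:quotient}, the function
$u^\eps e^{-i\Phi/\eps}=a^\eps e^{i(\Phi^\eps-\Phi)/\eps}$ has its gradient in
$L^2(S)$, so $u^\eps$ satisfies \eqref{eq:class}. The field $v=\nabla\Phi$
satisfies $|v|\lesssim\langle x\rangle$ and $|\nabla v|\lesssim1$. Let
$P=\d_t+v\cdot\nabla-\frac{i\eps}2\Delta$. For any solution $u$ to
\eqref{eq:gp}, the function $A=ue^{-i\Phi/\eps}$ solves
\[
 PA=-\tfrac12A\DIV v-\tfrac i\eps\big(|A|^2-|a|^2\big)A .
\]
Let $u$ be as in (iv), and $w=(u-u^\eps)e^{-i\Phi/\eps}$. Then $w$ is bounded,
$w(0)=0$, $|Pw|\lesssim|w|$, and $w=f+g$ with $f,\nabla g\in L^2(S)$.

For $0<h\le1$, set $J=J_h$, $\omega=\langle hx\rangle^{-n-1}$ and $z=\omega Jw$.
We have
\[
 Pz=\omega JPw+\omega[v\cdot\nabla,J]w+(P\omega)Jw
 -i\eps\nabla\omega\cdot\nabla Jw .
\]
Note that $|P\omega|\lesssim\omega$ and $|\nabla\omega|\lesssim h\omega$, and
that the commutator has kernel
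\[
 \big(v(x)-v(x')\big)\cdot\nabla\rho_h(x-x')+\rho_h(x-x')\DIV v(x').
\]
Each of the four terms is therefore at most
$Ch^{-n}\int_{|x'-x|\le h}\omega(x')|w(x')|\,dx'$. By Young's inequality,
\[
 \|Pz\|_{L^2}\lesssim\|\omega w\|_{L^2}\le\|z\|_{L^2}+\|w-Jw\|_{L^2}.
\]
For fixed $h$, $z$ and its space derivatives are $\O(\langle x\rangle^{-n-1})$,
so we may integrate by parts:
\[
 \frac d{dt}\|z\|_{L^2}^2=2\RE\int\overline z\,Pz+\int|z|^2\DIV v
 \lesssim\|z\|_{L^2}^2+\|w-Jw\|_{L^2}^2 .
\]
Gronwall's lemma gives
\[
 \|z(t)\|_{L^2}\lesssim\|w-Jw\|_{L^2(S)}
 \le\|f-Jf\|_{L^2(S)}+h\|\nabla g\|_{L^2(S)} .
\]
As $h\to0$, the right-hand side goes to zero and $z\to w$ pointwise. By Fatou's
lemma $w=0$, which ends the proof of Theorem~\ref{theo:main}.

\end{document}
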